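\documentclass{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\overline}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\ta}{\tilde{a}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Diffusions with continuous directions of reflection]{Uniqueness and discrete approximation of reflected diffusions on Lipschitz domains with continuous directions of reflection}
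\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study diffusions on Lipschitz domains that are reflected along a merely continuous oblique vector field. If the diffusion matrix satisfies a square Dini condition at the boundary, then the process is unique in law, and every consistent sequence of Markov chains converges to it. Both statements fail, even on a half-plane, for every modulus of continuity that is not square Dini. As an application, the Markov chains on partitions introduced by Hino, Maki, and Matsuura converge to the reflected Brownian motion on every bounded $C^1$-domain.
\end{abstract}

\maketitle

\section{Introduction}

A diffusion limit for Markov chains is usually established in two steps. One checks that the means and covariances of the jumps match the coefficients of a stochastic equation, and then one appeals to uniqueness in law for that equation. On $\R^d$, the second step is available for every bounded, continuous, and uniformly positive definite diffusion matrix \cite{SV79}. On a domain $D$, the relevant equation is
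\begin{equation}\label{eq:sde}
X_t=x+\int_0^t a^{1/2}(X_s)\,dB_s+\int_0^t b(X_s)\,ds+\int_0^t\gamma(X_s)\,d\ell_s,
\end{equation}
where $\gamma$ is the direction of reflection and $\ell$ increases only when $X$ is on $\partial D$. Stroock and Varadhan~\cite{SV71} carried out both steps when $D$ is a $C^2$-domain, $a$ is continuous, and $\gamma$ is Lipschitz continuous. The first step needs only the continuity of $a$ and $\gamma$, so it is natural to ask whether continuity is also enough for the second.

The question already matters for the normally reflected Brownian motion (RBM), because the normal vector of a $C^1$-domain is only continuous. Reversible approximations of the RBM can be treated by Dirichlet forms on very rough domains \cite{BC}, but many natural approximations are not reversible. Hino, Maki, and Matsuura~\cite{HMM} constructed such chains on uneven partitions of a $C^{1,\alpha}$-domain. They proved convergence under the hypothesis that the $C^2$-functions with vanishing normal derivative form a core for the generator, and they observed that this hypothesis can fail.

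In this paper, we determine which regularity of $a$ allows $\gamma$ to be an arbitrary continuous oblique field. Let $\omega$ be a modulus of continuity for $a$. If
\begin{equation}\label{eq:dini}
\int_0^1\frac{\omega(r)^2}{r}\,dr<\infty,
\end{equation}
then \eqref{eq:sde} is well posed on Lipschitz domains in every dimension, with no restriction on the Lipschitz constant or on the starting point (Theorem~\ref{thm:1}). Consequently, all consistent Markov chain approximations converge (Theorem~\ref{thm:2}). In particular, the convergence theorem of \cite{HMM} holds on $C^1$-domains with no hypothesis on cores (Theorem~\ref{thm:3}). For every $\omega$ that violates \eqref{eq:dini}, there is a counterexample on a half-plane (Theorem~\ref{thm:4}).

We explain the ideas. Near a boundary point we may assume that $a$ is close to $I_d$, that $\gamma$ is close to $e_d$, and that $D$ lies above a Lipschitz graph. Test functions are obtained by solving a Dirichlet problem for $\partial_du$ and integrating vertically. We estimate them in $L^2$ with respect to a harmonic measure. The error made at scale $r$ is the product of $\omega(r)$ and a quantity that is square summable over dyadic scales, which explains \eqref{eq:dini}. Such estimates are useful only if the local time of an \emph{arbitrary} solution has a square integrable density with respect to that harmonic measure. We prove this by an absorption argument for a randomly shifted copy of the solution.

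If \eqref{eq:dini} fails, oscillations of $a$ can make the local time concentrate on a set that depends on the direction of reflection. The direction can then be estimated from the position at which the reflection occurs. We build $\gamma$ from successive estimators of this kind, in such a way that two different averaged directions both remain self-consistent.

Let us compare these results with earlier work. Dupuis and Ishii~\cite{DI} proved pathwise uniqueness on nonsmooth domains for $C^2$ fields $\gamma$ and Lipschitz coefficients. Tsuchiya~\cite{Ts} proved uniqueness in law on $C^2$-domains with H\"older continuous data. For the RBM, uniqueness in law is due to Bass and Hsu~\cite{BH00} on $C^{1,\alpha}$-domains (see also \cite[Remark~3.8]{BB}), and to Bass~\cite{Ba96} on Lipschitz domains, in a formulation that ties the local time to the surface measure. For $a=I_d$, rough fields have been treated in the plane by conformal mapping \cite{BCMR}. On a half-space they correspond to drift perturbations of the Cauchy process (see \cite{Ko}). Existence and compactness for continuous fields go back to Costantini~\cite{Co}. To our knowledge, Theorem~\ref{thm:1} is new for $d\ge3$ even when $a=I_d$. It does not contain the theorem of \cite{SV71}, where $a$ may be less regular because $\gamma$ is more regular.

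Several of our tools have classical sources. The reduction of an oblique derivative problem to a Dirichlet problem was used for the Laplacian by Calder\'on~\cite{Ca} and by Kenig and Pipher~\cite{KP}. The absorption argument is modeled on \cite[Chapter~7]{SV79}. Condition \eqref{eq:dini} is the one found by Fabes, Jerison, and Kenig~\cite{FJK} for the absolute continuity of elliptic measure. Non-uniqueness produced by widely separated scales appears in the example of Nadirashvili~\cite{Na}, where $a$ is discontinuous and $d\ge3$.

Section~2 contains the precise statements. Section~3 deals with compactness and existence and introduces a local model. We prove Theorem~\ref{thm:1} in Section~4, Theorems~\ref{thm:2} and \ref{thm:3} in Section~5, and Theorem~\ref{thm:4} in Section~6. Section~7 lists some questions that are not treated here. Appendix~A derives the estimates for harmonic measure that we use.

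\begin{notation}
We adopt the following conventions.
\begin{itemize}
\item We assume $d\ge2$, and write $x=(x',x_d)$ and $e_d=(0,\ldots,0,1)$.
\item $m$ is the Lebesgue measure, and $\fint$ is the average with respect to $m$.
\item For symmetric matrices, $A:B=\mathrm{Tr}[AB]$.
\item $\osc_Jf=\sup_{s,t\in J}|f(s)-f(t)|$.
\item A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$.
\item $C$ and $c$ are positive constants that may change from line to line.
\end{itemize}
\end{notation}

\section{Statement of results}

Let $D\subset\R^d$ be a domain, not necessarily bounded, and let $\omega$ be a modulus. We consider the following conditions.
\begin{itemize}
\item[{\bf (H1)}] $\gamma\colon\cl D\to\R^d$ is bounded and uniformly continuous, and $\inf_{\partial D}|\gamma|>0$. There exist $R,\Lambda>0$ such that for each $z\in\partial D$, in orthonormal coordinates with origin $z$ and last axis in the direction of $\gamma(z)$,
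\[
D\cap B(z,R)=\{x\in B(0,R)\mid x_d>\varphi_z(x')\}
\]
for some $\Lambda$-Lipschitz function $\varphi_z\colon\R^{d-1}\to\R$.
\item[{\bf (H2)}] $a$ is a bounded, continuous, symmetric, and uniformly positive definite matrix field on $\cl D$, and $b\colon\cl D\to\R^d$ is bounded and Borel.
\item[{\bf (H3)}] $\|a(x)-a(z)\|\le\omega(|x-z|)$ for all $x\in\cl D$ and $z\in\partial D$.
\end{itemize}

A \emph{solution} of \eqref{eq:sde} consists of a filtered probability space, a Brownian motion $B$ on it, and continuous adapted processes $X$ and $\ell$ satisfying \eqref{eq:sde}, such that $X_t\in\cl D$, $\ell$ is nondecreasing, $\ell_0=0$, and $\int_0^\infty\bone_D(X_t)\,d\ell_t=0$. Nothing else is required of $\ell$.

\begin{theorem}\label{thm:1}
Assume {\bf (H1)}--{\bf (H3)} and \eqref{eq:dini}. Then, for every $x\in\cl D$, equation \eqref{eq:sde} has a solution, and all solutions have the same law.
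\end{theorem}

For each $n$, let $X^{(n)}$ be a continuous-time Markov chain on a measurable space $E_n$, with a bounded kernel of jump rates $j_n(\xi,d\eta)$. Suppose that a measurable map $\xi\mapsto\bar\xi\in\cl D$ assigns a position to each state, and define
\[
b_n(\xi)=\int(\bar\eta-\bar\xi)\,j_n(\xi,d\eta),\qquad
a_n(\xi)=\int(\bar\eta-\bar\xi)\otimes(\bar\eta-\bar\xi)\,j_n(\xi,d\eta).
\]

\begin{definition}
The sequence $\{X^{(n)}\}$ is \emph{consistent} if there exist positive numbers $h_n\to0$ and measurable functions $l_n\colon E_n\to[0,\infty)$ with the following properties. Each jump changes the position by at most $h_n$, we have $l_n(\xi)=0$ if $\dist(\bar\xi,\partial D)>h_n$, and
\begin{equation}\label{eq:cons}
\|a_n(\xi)-a(\bar\xi)\|+|b_n(\xi)-b(\bar\xi)-l_n(\xi)\gamma(\bar\xi)|\le h_n(1+l_n(\xi)),\quad \xi\in E_n.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:2}
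In the setting of Theorem~\ref{thm:1}, let $b$ be continuous. Let $\{X^{(n)}\}$ be consistent, with initial positions converging to $x\in\cl D$. Then the positions of $X^{(n)}$ converge weakly in the Skorohod space to the solution of \eqref{eq:sde}. The same holds if each exponential holding time is replaced by its mean.
\end{theorem}

We next recall the chains of \cite{HMM}. We call a $C^1$-domain \emph{uniformly $C^1$} if {\bf (H1)} holds for an extension $\gamma$ of its inward unit normal $\bn$. All bounded $C^1$-domains and all $C^{1,\alpha}$-domains in the sense of \cite{HMM} have this property. The RBM solves \eqref{eq:sde} with $a=I_d$, $b=0$, and this $\gamma$ (see \cite{BH90,FT}).

A \emph{partition} $\cK$ is a locally finite cover of $\cl D$ by compact subsets of positive measure, called cells, whose pairwise intersections are null. The position $\bar\xi$ of a cell is its center of gravity. Fix $\delta,\rho\colon\cK\to(0,\infty)$. A cell is a \emph{boundary cell}, written $\xi\in\partial\cK$, if $B(\bar\xi,\delta(\xi))\not\subset D$. One requires $\rho>\delta$ on $\partial\cK$ and $\rho=\delta$ elsewhere.

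For a boundary cell, let $\check\xi$ be a point of $\partial D$ nearest to $\bar\xi$, and let $\mathbf g(\xi)$ be the center of gravity of the half ball $\{y\in B(0,\rho(\xi))\mid\langle y,\bn(\check\xi)\rangle>0\}$. For other cells, let $\check\xi=\bar\xi$ and $\mathbf g(\xi)=0$. The \emph{neighbors} of $\xi$ are the cells $\eta$ with $|\bar\eta-\check\xi|<\rho(\xi)$, and $O_\xi$ is their union. Let $\eps(\xi)$ be the supremum of $|y-\bar\eta|$ over $y\in\eta$ and over all cells $\eta$ that are neighbors of $\xi$ or meet $B(\check\xi,\rho(\xi))$. For a neighbor $\eta$, put $z_\eta=\bar\eta-\check\xi$ and $w_\eta=m(\eta)/m(O_\xi)$, and define
\[
Q(\xi)=\sum_\eta w_\eta\, z_\eta\otimes z_\eta,\qquad q(\xi)=\frac{\mathrm{Tr}[Q(\xi)]}{d},\qquad \mathbf v(\xi)=\sum_\eta w_\eta z_\eta-\mathbf g(\xi).
\]
The chain jumps from $\xi$ to a neighbor $\eta$ at rate\footnote{In \cite{HMM}, the correction $c(\xi,\eta)$ is introduced through a generalized inverse. We take as its definition the explicit expression on which the estimates of \cite[Section~3]{HMM} are based.}
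\begin{equation}\label{eq:rate}
\frac{(1-c(\xi,\eta))w_\eta}{q(\xi)},\qquad c(\xi,\eta)=\langle z_\eta,Q(\xi)^{-1}\mathbf v(\xi)\rangle.
\end{equation}

\begin{theorem}\label{thm:3}
Let $D$ be uniformly $C^1$. Let $(\cK^{(n)},\delta_n,\rho_n)$ be as above, with $\inf\rho_n>0$ and with all centers of gravity in $\cl D$. Assume that
\[
\sup_{\cK^{(n)}}\frac{\eps_n}{\rho_n}\to0,\qquad \sup_{\partial\cK^{(n)}}\frac{\delta_n}{\rho_n}\to0,\qquad \sup_{\cK^{(n)}}\rho_n\to0.
\]
Then \eqref{eq:rate} defines a Markov chain for large $n$. If the initial positions converge to $x\in\cl D$, the positions converge weakly to the RBM starting from $x$. This remains true with deterministic holding times, and also after interpolation along shortest paths in $\cl D$.
\end{theorem}

Since the diameters of the cells tend to zero, the cells themselves converge in the Hausdorff metric, as in \cite[Theorem~2.8]{HMM}. The last assertion of Theorem~\ref{thm:3} answers the second problem in \cite[Section~6]{HMM}.

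Our final theorem shows that \eqref{eq:dini} cannot be weakened.

\begin{theorem}\label{thm:4}
Let $\omega$ be a modulus that violates \eqref{eq:dini}, let $D=\{x_d>0\}$, and let $b=0$. There exist $a$ and $\gamma$ satisfying {\bf (H1)} and {\bf (H2)}, with $a$ smooth in $D$, $a=I_d$ on $\partial D$, and
\[
\|a(x)-a(y)\|\le\omega(|x-y|),\quad x,y\in\cl D,
\]
such that \eqref{eq:sde} has two solutions starting from $0$ with different laws. Each of them is the limit of a consistent sequence of Markov chains.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:3} cannot be obtained by verifying the core hypothesis of \cite{HMM}. Let $d=2$, and let $f\in C^2(\R^2)$ satisfy $\langle\nabla f,\bn\rangle=0$ on $\partial D$. Near a boundary point where $\nabla f\ne0$, the unit tangent is $\pm\nabla f/|\nabla f|$, so $\partial D$ is of class $C^2$ there. Hence, if $\partial D$ is nowhere $C^2$, all such $f$ are locally constant on $\partial D$ and cannot form a core. This is the argument of \cite[Remark~2.10]{HMM}. It also applies to some bounded convex $C^{1,1}$-domains, so \cite[Proposition~2.9]{HMM} needs a stronger hypothesis. Theorem~\ref{thm:3} recovers the conclusion drawn from that proposition for random Voronoi partitions in \cite[Example~2.11]{HMM}.
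\end{remark}

\begin{example}
Let $D$ be a bounded $C^1$-domain, and let $\pi(y)$ be a measurable choice of a point of $\cl D$ nearest to $y$. From $x\in\cl D$, jump at rate $1/(2h^2)$ to $\pi(y)$ for each of the $2d$ points $y=x\pm he_i$. If $y\notin\cl D$, then $\pi(y)-y$ is a positive multiple of $\bn(\pi(y))$. Thus \eqref{eq:cons} holds as $h\to0$ with $l(x)=\sum_y|\pi(y)-y|/(2h^2)$, and the projected random walk converges to the RBM.
\end{example}

\section{Preliminaries}

We start with a compactness statement of a standard kind (compare \cite{Co}). It does not use {\bf (H3)}.

\begin{proposition}\label{prop:tight}
Assume {\bf (H1)} and {\bf (H2)} with $b$ continuous, and let $0<h_n\to0$. Suppose that the $\cl D$-valued processes
\[
X^n_t=x_n+M^n_t+\int_0^tb^n_s\,ds+\int_0^t\gamma^n_s\,d\ell^n_s
\]
satisfy the following conditions. We have $x_n\to x$. The process $M^n$ is a local martingale with jumps of size at most $h_n$. The process $\ell^n$ is continuous, adapted, and nondecreasing from $0$, and $d\ell^n$ is carried by $\{t\mid\dist(X^n_t,\partial D)\le h_n\}$. Finally,
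\[
|b^n_t-b(X^n_t)|\vee|\gamma^n_t-\gamma(X^n_t)|\le h_n,\qquad \Bigl\|\langle M^n\rangle_t-\int_0^ta(X^n_s)\,ds\Bigr\|\le h_n(t+\ell^n_t).
\]
Then $\{(X^n,\ell^n)\}$ is tight, and every limit point is a solution of \eqref{eq:sde}.
\end{proposition}

\begin{proof}
Put $U^n=M^n+\int_0^\cdot b^n_s\,ds$. We claim that there is $r_0>0$ such that, for large $n$ and every compact interval $J$ with $\osc_JU^n\le r_0$,
\begin{equation}\label{eq:osc}
\osc_J\ell^n+\osc_JX^n\le C(\osc_JU^n+h_n).
\end{equation}
Choose $r_1\in(0,R/4)$ so that, for large $n$, we have $(\gamma^n_t)_d-\Lambda|(\gamma^n_t)'|\ge c$ in the coordinates at $z\in\partial D$ whenever $X^n_t\in B(z,2r_1)$. Suppose first that $\osc_JX^n\le r_1$. If $\ell^n$ is not constant on $J$, then $X^n$ stays in such a ball during $J$. Let $H(y)=y_d-\varphi_z(y')$. If $s<t$ are times in $J$ at which $X^n$ is within $h_n$ of $\partial D$, then
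\[
Ch_n\ge H(X^n_t)-H(X^n_s)\ge c(\ell^n_t-\ell^n_s)-(1+\Lambda)\osc_JU^n.
\]
Since $d\ell^n$ is carried by such times, \eqref{eq:osc} follows. In general, apply this bound up to the first time that the oscillation of $X^n$ exceeds $r_1/2$. If $r_0$ is small, it shows that there is no such time in $J$. This proves the claim.

Stop the processes when $\ell^n$ reaches $h_n^{-1/2}$. On bounded time intervals, the stopped brackets are within $o(1)$ of uniformly Lipschitz functions. Hence the stopped $M^n$ and $U^n$ are tight with continuous limits \cite[Theorem~VI.4.13]{JS}. By \eqref{eq:osc}, so are the stopped $X^n$ and $\ell^n$. In particular, the stopping times tend to infinity in probability.

Let $(X,\ell,M)$ be a limit point. The stopped $M^n_t$ have bounded fourth moments, so $M$ is a continuous martingale with bracket $\int_0^\cdot a(X_s)\,ds$. Stieltjes integrals pass to the limit under locally uniform convergence of $(X^n,\ell^n)$. Thus $d\ell$ is carried by $\{t\mid X_t\in\partial D\}$, and \eqref{eq:sde} holds with $B=\int_0^\cdot a^{-1/2}(X_s)\,dM_s$.
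\end{proof}

\begin{lemma}\label{lem:exist}
Assume {\bf (H1)} and {\bf (H2)} with $b=0$. For each $x\in\cl D$, equation \eqref{eq:sde} has a solution that is the limit of a consistent sequence of chains.
\end{lemma}

\begin{proof}
The positions of a consistent sequence satisfy the assumptions of Proposition~\ref{prop:tight}. Indeed, take $\ell^n_t=\int_0^tl_n(X^{(n)}_s)\,ds$, and obtain $b^n$ and $\gamma^n$ by adding $(b_n-b-l_n\gamma)/(1+l_n)$ to $b$ and $\gamma$. It therefore suffices to exhibit one consistent sequence.

If $\dist(y,\partial D)>h\sup\|a^{1/2}\|$, let the chain jump from $y$ to each of $y\pm ha^{1/2}(y)e_i$ at rate $1/(2h^2)$, and put $l(y)=0$. Otherwise, let it jump to $y+h\gamma(y)$ at rate $h^{-2}$, and put $l(y)=1/h$. By {\bf (H1)}, the chain stays in $\cl D$ for small $h$, and \eqref{eq:cons} holds as $h\to0$.
\end{proof}

We now describe the local model to which Theorem~\ref{thm:1} will be reduced. Let $\T=\R^{d-1}/\mathbb Z^{d-1}$, and let $\psi\colon\T\to[2,3]$ be $\Lambda$-Lipschitz. The domain is $\{x_d>-\psi(x')\}\subset\T\times\R$, and its boundary $\Gamma$ is identified with $\T$. We assume that $b=0$, that $a$ and $\gamma$ are continuous, that {\bf (H3)} holds, and that
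\begin{equation}\label{eq:model}
a=I_d\ \text{on }\{x_d\ge-1\},\qquad|\gamma-e_d|\le\kappa,\qquad\sum_{k\ge0}\omega_k^2\le\kappa^2,\quad\text{where }\omega_k=\omega(2^{-k}).
\end{equation}
Here $\kappa>0$ is sufficiently small in terms of $d$ and $\Lambda$. These conditions imply $\|a-I_d\|\le C\kappa$. In the model, $C$ and $c$ depend only on $d$ and $\Lambda$. Put
\[
\Omega=\{|x_d|<\psi(x')\},\qquad\Omega_-=\Omega\cap\{x_d<0\},\qquad H(x)=\psi(x')-|x_d|.
\]
The words \emph{even} and \emph{odd} refer to the reflection in the midplane $\{x_d=0\}$.

Cover $\Omega$ by balls $B_i=B(x^i,r_i)$ with $r_i=cH(x^i)$, where $c$ is small and the balls $4B_i\subset\Omega$ have bounded overlap. Take a subordinate partition of unity $\{\chi_i\}$ with $|\nabla^j\chi_i|\le C_jr_i^{-j}$. On $\Omega_-$, define $\ta=\sum_i\chi_ia(x^i)$. By {\bf (H3)}, for $x\in\Omega_-$ and $j\ge1$,
\begin{equation}\label{eq:ta}
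\|\ta(x)-a(x',-\psi(x'))\|+H(x)^j|\nabla^j\ta(x)|\le C_j\,\omega(H(x)).
\end{equation}
Since $\ta=I_d$ near the midplane, it extends smoothly to $\Omega$ so that $\tL=\frac12\ta:\nabla^2$ commutes with the reflection. We also write $L=\frac12a:\nabla^2$.

Let $Y$ be the diffusion on $\Omega$ generated by $\tL$, and let $\zeta$ be its exit time. Let $\fm$ be the law of $Y'_\zeta\in\T$ when $Y_0=0$, and put $\cG f=E_0\int_0^\zeta f(Y_t)\,dt$. Let $\mathcal D_k$ be the set of dyadic cubes in $\T$ of side $2^{-k}$. Define $Q_\T=\Omega_-\cap\{H>1\}$ and
\[
Q_I=\{x\in\Omega_-\mid x'\in I,\ 2^{-k}<H(x)\le2^{1-k}\},\quad I\in\mathcal D_k,\ k\ge1.
\]
These sets partition $\Omega_-$. We call $\bigcup_{I\in\mathcal D_k}Q_I$ the \emph{$k$-th layer}. The next lemma is essentially due to Bauman~\cite{Bau}, and we derive it in Appendix~A.

\begin{lemma}\label{lem:pot}
Let $I\in\mathcal D_k$ and $r>0$.
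\begin{itemize}
\item[{\rm(1)}] $P_x(Y'_\zeta\in I)\ge c$ for $x\in Q_I$, and $E_x\int_0^\zeta\bone_{\{H(Y_t)\le r\}}\,dt\le Cr^2$ for $x\in\Omega$.
\item[{\rm(2)}] $0<\fm(3I)\le C\fm(I)$ and $\cG\bone_{Q_I}\le C4^{-k}\fm(I)$.
\item[{\rm(3)}] $\cG(f\bone_{Q_I})\ge c\,4^{-k}\fm(I)\fint_{Q_I}f$ for every Borel $f\ge0$.
\end{itemize}
\end{lemma}

Fix $p=2d$. For functions $f,F$ on $\Omega_-$ and $g$ on $\T$, define
\begin{gather*}
[f]_{k,q}^2=\sum_{I\in\mathcal D_k}\fm(I)\Bigl(\fint_{Q_I}|f|^q\Bigr)^{2/q},\qquad[f]_k^2=\sum_{I\in\mathcal D_k}\fm(I)\sup_{Q_I}|f|^2,\\
\|F\|_*=\sum_{k\ge0}2^{-k}[F]_{k,p},\qquad\|g\|_\fm=\|g\|_{L^2(\fm)}.
\end{gather*}
If $|f|$, $|f_1|$, and $|f_2|$ are even, Lemma~\ref{lem:pot} gives
\begin{equation}\label{eq:green}
\cG|f_1f_2|\le C\sum_k4^{-k}[f_1]_k[f_2]_k,\qquad\sum_k4^{-k}[f]_{k,2}^2\le C\,\cG|f|^2.
\end{equation}
The vertical segment from a point of $Q_I$ to the midplane meets only the sets $Q_J$ with $J\supset I$. Minkowski's inequality in $L^2(\fm)$ therefore gives, for $f\in C^1(\Omega)$,
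\begin{equation}\label{eq:vert}
[f]_k\le\sup_{\{x_d=0\}}|f|+C\sum_{j\le k}2^{-j}[\partial_df]_j.
\end{equation}
By Lemma~\ref{lem:pot}~(2), nearby cubes of comparable size have comparable $\fm$-measure. Hence interior estimates on the balls $B_i$ yield estimates for $[\,\cdot\,]_k$ in terms of the layers with index close to $k$. We use this without further comment.

\section{Proof of Theorem~\ref{thm:1}}

Until the final proof of this section, we work in the local model. We first construct the test functions.

\begin{lemma}\label{lem:test}
Let $F\in C_c^\infty(\Omega_-)$, let $g$ be a Lipschitz function on $\T$, and put $K=\|F\|_*+\|g\|_\fm$. There exists an odd function $u\in C^\infty(\Omega)\cap C^1(\cl\Omega)$ such that $\partial_du=g$ on $\Gamma$ and
\[
\sup_k[\nabla u]_k\le CK,\qquad\|\tL u-F\|_*+\|\omega(H)\nabla^2u\|_*\le C\kappa K.
\]
If $F=0$, then $\partial_du(x)=E_xg(Y'_\zeta)$.
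\end{lemma}

\begin{proof}
\emph{Step 1: smoothing $F$.} Extend $F$ to an odd function. Let $\tL v_i=F$ in $2B_i$, with $v_i=0$ on $\partial(2B_i)$. The $W^{2,p}$-estimate \cite[Lemma~9.17]{GT} and the Sobolev inequality give
\[
r_i^{-2}\sup|v_i|+r_i^{-1}\sup|\nabla v_i|+\Bigl(\fint_{2B_i}|\nabla^2v_i|^p\Bigr)^{1/p}\le C\Bigl(\fint_{2B_i}|F|^p\Bigr)^{1/p}.
\]
On $B_j$ we have $F-\tL\sum_i\chi_iv_i=-\tL\sum_i\chi_i(v_i-v_j)$. The function $v_i-v_j$ is $\tL$-harmonic in $2B_i\cap2B_j$, so its supremum there controls all its derivatives on $B_i\cap B_j$. Let $u_0$ be the odd part of $\sum_i\chi_iv_i$, and let $F_1=F-\tL u_0$. Then $u_0,F_1\in C_c^\infty(\Omega)$ are odd, and
\begin{equation}\label{eq:u0}
\sum_k\Bigl([\nabla u_0]_k+2^{-k}[\nabla^2u_0]_{k,p}+\sum_{l=0}^32^{-(l+1)k}[\nabla^lF_1]_k\Bigr)\le CK.
\end{equation}

\emph{Step 2: vertical integration.} Define
\[
w(x)=E_x\Bigl[g(Y'_\zeta)-\int_0^\zeta\partial_dF_1(Y_t)\,dt\Bigr],\qquad u_1(x)=\int_0^{x_d}w(x',y)\,dy.
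\]
Then $w$ is even and smooth, $\tL w=\partial_dF_1$, and $w=g$ on $\Gamma$. By the exterior cone condition, $w$ is H\"older continuous on $\cl\Omega$ \cite[Section~9.9]{GT}. Hence $|\nabla w|=O(H^{\alpha-1})$ for some $\alpha>0$, and $u_1\in C^1(\cl\Omega)$. In particular, $N=\sup_k[\nabla u_1]_k$ is finite. Put
\[
t_k=\sum_{l=1}^32^{-lk}[\nabla^lw]_k,\qquad s_k=2^{-k}[\nabla^2u_1]_k+4^{-k}[\nabla^3u_1]_k,\qquad S^2=\sum_ks_k^2.
\]
It\^o's formula for $w(Y)^2$, together with \eqref{eq:green} and \eqref{eq:u0}, gives
\[
\cG|\nabla w|^2\le C\bigl(\|g\|_\fm^2+\cG|w\,\partial_dF_1|\bigr)\le C(K^2+NK).
\]
Interior estimates for $w$ minus its mean on $2B_i$ give
\[
\sum_{l=1}^3r_i^l\sup_{B_i}|\nabla^lw|\le Cr_i\Bigl(\fint_{2B_i}|\nabla w|^2\Bigr)^{1/2}+C\sum_{l=1}^3r_i^{l+1}\sup_{2B_i}|\nabla^lF_1|.
\]
Using \eqref{eq:green} and \eqref{eq:u0} again, we obtain $\sum_kt_k^2\le C(K^2+NK)$. On the midplane, each derivative of $u_1$ either vanishes or is a derivative of $w$. Hence \eqref{eq:vert} gives $s_k\le C\sum_{j\le k}2^{j-k}t_j$, and so
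\begin{equation}\label{eq:S}
S^2\le C(K^2+NK).
\end{equation}

The error $e=\tL u_1-F_1$ is odd and satisfies $\partial_de=\frac12\partial_d\ta:\nabla^2u_1$. In particular, $e$ vanishes near the midplane. By \eqref{eq:ta} and \eqref{eq:vert},
\[
2^{-k}[e]_k+4^{-k}[\nabla e]_k\le C\sum_{j\le k}2^{j-k}\omega_js_j.
\]
The Cauchy--Schwarz inequality and \eqref{eq:model} now give
\begin{equation}\label{eq:e}
\sum_k\bigl(2^{-k}[e]_k+4^{-k}[\nabla e]_k+\omega_ks_k\bigr)\le C\kappa S.
\end{equation}

\emph{Step 3: the bound on $N$.} Let $v=\nabla u_1$. Then $\tL v=\nabla F_1+\nabla e-\frac12\nabla\ta:\nabla^2u_1$, so \eqref{eq:u0} and \eqref{eq:e} imply $\sum_k4^{-k}[\tL v]_k\le C(K+S)$. We also have $|v(0)|=|w(0)|\le CK$. Let $v^*_t=\sup_{s\le t}|v(Y_s)|$, which is bounded.

Apply It\^o's formula to $|v(Y)|^2$. By the Burkholder--Davis--Gundy inequality, the expected supremum of the martingale term is at most $\frac12E_0(v^*_\zeta)^2+C\cG|\nabla v|^2$. Therefore, by \eqref{eq:green},
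\[
E_0(v^*_\zeta)^2\le C\bigl(|v(0)|^2+\cG|\nabla v|^2+\cG(|v||\tL v|)\bigr)\le C\bigl(K^2+S^2+N(K+S)\bigr).
\]
Let $A_t$ be $4^k$ times the time that $Y$ spends in the $k$-th layer before $t$. By Lemma~\ref{lem:pot}~(1), the conditional expectation of $A_\zeta-A_T$ at any stopping time $T\le\zeta$ is at most $C$. Lemma~\ref{lem:pot}~(3) and integration by parts give
\[
[v]_{k,2}^2\le CE_0\int_0^\zeta(v^*_t)^2\,dA_t\le CE_0(v^*_\zeta)^2.
\]
Since $[v]_k\le[v]_{k,2}+Cs_k$, we get $N^2\le C(K^2+S^2+N(K+S))$, and hence $N^2\le C(K^2+S^2)$. With \eqref{eq:S}, this yields $N+S\le CK$. By \eqref{eq:u0} and \eqref{eq:e}, the function $u=u_0+u_1$ has the stated properties.
\end{proof}

For a solution $(X,\ell)$ of the model, let $\tau$ be the hitting time of the midplane, and define
\[
\nu(F)=E\int_0^\tau F(X_t)\,dt,\qquad\mu(g)=E\int_0^\tau g(X'_t)\,d\ell_t.
\]
It\^o's formula for $x_d$ and $(x_d+3)^2$ shows that $E\ell_\tau+E\tau\le C$ for all starting points in $\cl{\Omega_-}$. Below, $C_x$ is a constant that may also depend on the model and on the starting point.

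\begin{lemma}\label{lem:apriori}
For every solution starting from $x\in\Omega_-$, the measure $\nu$ is carried by $\Omega_-$, and
\begin{equation}\label{eq:apriori}
\nu(|F|)\le C_x\|F\|_*,\qquad\mu(|g|)\le C_x\|g\|_\fm
\end{equation}
for all Borel $F$ and $g$. Moreover, the functions $u$ of Lemma~\ref{lem:test} satisfy
\begin{equation}\label{eq:ito}
-u(x)=\nu(Lu)+\mu(\langle\gamma,\nabla u\rangle).
\end{equation}
\end{lemma}

\begin{proof}
For large $k$, let $Z_k$ be independent of the solution and uniformly distributed on the ball with center $\frac32\,2^{-k}e_d$ and radius $2^{-k}/(4+4\Lambda)$. Put $X^k=X+Z_k$, and let $\tau_k$ be its hitting time of the midplane. Then $\tau_k\le\tau$ and $\tau_k\to\tau$. Before $\tau_k$, we have $2^{-k}<H(X^k)-H(X)<2^{1-k}$, and so \eqref{eq:ta} and {\bf (H3)} give
\begin{equation}\label{eq:shift}
\|a(X_t)-\ta(X^k_t)\|\le C\omega(H(X^k_t)).
\end{equation}

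Define $\nu_k(F)=E\int_0^{\tau_k}F(X^k_t)\,dt$ and $\mu_k(f)=E\int_0^{\tau_k}f(X^k_t)\,d\ell_t$. The measure $\nu_k$ has a bounded density and is carried by the layers of index at most $k$. The measure $\mu_k$ is finite and is carried by the $k$-th layer. Hence the best constants $\alpha_k$ and $\beta_k$ in
\[
\nu_k(|F|)\le\alpha_k\|F\|_*,\qquad\mu_k(|f|)\le\beta_k[f]_k
\]
are finite. By density, $\alpha_k$ is determined by functions $F\in C_c^\infty(\Omega_-)$.

Let $u$ be given by Lemma~\ref{lem:test}. Since $X^k$ stays in a compact subset of $\Omega$,
\begin{equation}\label{eq:itok}
-Eu(x+Z_k)=E\int_0^{\tau_k}\tfrac12a(X_t):\nabla^2u(X^k_t)\,dt+E\int_0^{\tau_k}\langle\gamma(X_t),\nabla u(X^k_t)\rangle\,d\ell_t.
\end{equation}
The left-hand side is bounded by $C_xK$, because $u$ vanishes on the midplane and $\sup_j[\nabla u]_j\le CK$. By \eqref{eq:model}, \eqref{eq:shift}, and Lemma~\ref{lem:test},
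\begin{equation}\label{eq:absorb}
|\nu_k(F)+\mu_k(\partial_du)|\le\bigl(C_x+C\kappa(\alpha_k+\beta_k)\bigr)K.
\end{equation}
Taking $g=0$, we obtain $\alpha_k\le C_x+C\kappa\alpha_k+C\beta_k$.

Next, let $[f]_k<\infty$. By Lemma~\ref{lem:pot}~(2), there is a Lipschitz function $g\ge0$ with $\|g\|_\fm\le C[f]_k$ and $g\ge\sup_{Q_I}|f|$ on each $I\in\mathcal D_k$. Take this $g$ and $F=0$. By Lemma~\ref{lem:pot}~(1), we have $\partial_du\ge c|f|$ on the $k$-th layer. Thus \eqref{eq:absorb} gives $\beta_k\le C_x+C\kappa(\alpha_k+\beta_k)$. For small $\kappa$, the two inequalities imply $\alpha_k+\beta_k\le C_x$, uniformly in $k$.

Letting $k\to\infty$, we obtain \eqref{eq:apriori} for $F\in C(\cl{\Omega_-})$ and $g\in C(\T)$. Cutoff functions of thin neighborhoods of $\partial\Omega_-$ have small norm $\|\cdot\|_*$, so $\nu(\partial\Omega_-)=0$. Then \eqref{eq:apriori} extends to Borel functions.

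It remains to pass to the limit in \eqref{eq:itok}. The last term converges because $u\in C^1(\cl\Omega)$. In the first term on the right, the contribution of $\{H(X^k)\le r\}$ is at most
\[
C_x\bigl\|\bone_{\{H\le r\}}\bigl(|\tL u|+\omega(H)|\nabla^2u|\bigr)\bigr\|_*,
\]
which is independent of $k$ and tends to zero as $r\to0$. Away from $\Gamma$, dominated convergence applies. This proves \eqref{eq:ito}.
\end{proof}

\begin{lemma}\label{lem:interior}
All solutions starting from a given $x\in\Omega_-$ have the same measure $\nu$.
\end{lemma}

\begin{proof}
For two solutions, put $\Theta(F,g)=(\nu_1-\nu_2)(F)+(\mu_1-\mu_2)(g)$. By \eqref{eq:apriori}, this functional has a finite norm $\|\Theta\|$ with respect to $K=\|F\|_*+\|g\|_\fm$. The pairs allowed in Lemma~\ref{lem:test} are dense. For such a pair, the continuity of $\nabla u$ gives $\|\nabla u|_\Gamma\|_\fm=\lim_k[\nabla u]_k\le CK$, and so
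\[
\|Lu-F\|_*+\|\langle\gamma,\nabla u\rangle-g\|_\fm\le C\kappa K.
\]
By \eqref{eq:ito}, $\Theta(Lu,\langle\gamma,\nabla u\rangle)=0$. Hence $\|\Theta\|\le C\kappa\|\Theta\|$, and $\Theta=0$.
\end{proof}

For a bounded Borel function $f$ and $x\in\Omega_-$, denote the common value of $\nu(f)$ by $Gf(x)$. The function $Gf$ is Borel, since its graph is an analytic set. We will use the standard fact that the conditional law of a solution after a stopping time is again the law of a solution.

\begin{lemma}\label{lem:boundary}
At each $z\in\Gamma$, the function $Gf$ has a limit $Gf(z)$. Every solution starting from $z$ satisfies $\nu(f)=Gf(z)$.
\end{lemma}

\begin{proof}
Let $M$ be the martingale part of a solution starting in $\cl{\Omega_-}$. For $r\le1$, let $T_r$ be the hitting time of $\{H\ge r\}$. The integral $\int\gamma\,d\ell$ lies in the cone $\{y_d\ge\Lambda|y'|\}$, so the height of $X_t$ above $\Gamma$ is at least $(M_t)_d-\Lambda|M'_t|$. Since $E|M_t-B_t|^2\le C\kappa^2t$, we have $P(T_r\le r^2)\ge c$ when $\kappa$ is small. By iteration, $ET_r\le Cr^2$. The second assertion now follows from the first by conditioning at $T_r$ and letting $r\to0$.

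Let $\underline G$ and $\overline G$ be the lower and upper limits of $Gf$ at $z$, and put $\Delta_r=B(z+re_d,r/(4+4\Lambda))$. After replacing $f$ by $-f$ if necessary, there are arbitrarily small $r$ and compact sets $A\subset\Delta_r$ such that $m(A)\ge m(\Delta_r)/3$ and $Gf\ge(\underline G+\overline G)/2$ on $A$.

Start a solution from $x\in\Omega_-\cap B(z,r)$. By the preceding paragraph, \eqref{eq:osc}, and Doob's inequality, it reaches $\{H\ge r\}$ inside $B(z,Cr)$ with probability at least $c$. The support theorem and the Krylov--Safonov estimate (see Appendix~A) then show that it hits $A$ before leaving $B(z,C_1r)$ with probability at least $c_1$. The constants $C_1$ and $c_1$ do not depend on $r$ or $x$.

Let $T$ be the first time that $X$ hits $A$ or leaves $B(z,C_1r)$. It\^o's formula for $(x_d-z_d+C_1r)^2$ gives $ET\le Cr^2$. Condition at the first time after $T$ at which $H(X)\ge r'$, and let $r'\to0$. We obtain
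\[
Gf(x)\ge\underline G+c_1(\overline G-\underline G)/2-o(1)\quad\text{as }r\to0,
\]
uniformly in $x\in\Omega_-\cap B(z,r)$. This forces $\overline G=\underline G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Girsanov's theorem, we may assume that $b=0$. Existence follows from Lemma~\ref{lem:exist}. Since $\ell$ and $B$ are determined by the semimartingale decomposition of $X$, it suffices to prove that the law of $X$ is unique.

Consider first the model. By Lemmas~\ref{lem:interior} and \ref{lem:boundary} and repeated conditioning, every solution starting from $x\in\Omega_-\cup\Gamma$ satisfies
\[
E\int_0^\tau\frac{t^n}{n!}f(X_t)\,dt=G^{n+1}f(x),\quad n\ge0.
\]
As $G$ is bounded in the supremum norm, these moments determine the Laplace transform of $t\mapsto E[f(X_t);t<\tau]$ near the origin. Thus the one-dimensional distributions of the killed process are unique for every starting point. By conditioning, so are its finite-dimensional distributions. Hence the law of $X_{\cdot\wedge\tau}$ is unique, and so is the law of its lift to $\R^d$.

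In the general case, fix $z\in\partial D$. After an affine change of variables and multiplication of $\gamma$ by a constant, we have $z=0$, $a(0)=I_d$, and $\gamma(0)=e_d$. Near $0$, the domain still lies above a Lipschitz graph. Apply Brownian scaling, magnifying space by $1/r$ for a small $r$. This does not change the Lipschitz constant.

Take a cutoff function $\chi$ supported in $B(0,1/4)$ and equal to $1$ on $B(0,1/8)$. Replace $a$ by $I_d+\chi(a-I_d)$ and $\gamma$ by $e_d+\chi(\gamma-e_d)$. Truncate the graph function at $\pm1/2$, and cut it off between $|x'|=1/4$ and $|x'|=1/2$. Extend all data periodically, and translate them by $-\frac52e_d$. The Lipschitz constant of the new graph is bounded independently of $r$. By the concavity of $\omega$, the new matrix satisfies {\bf (H3)} with the modulus $C\omega(r\,\cdot\,)$. By \eqref{eq:dini}, $\sum_k\omega(r2^{-k})^2\to0$ as $r\to0$. Since $\gamma$ is continuous, \eqref{eq:model} holds for small $r$.

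A solution of \eqref{eq:sde} that is stopped on leaving $B(0,1/8)$ can be continued as a solution of this model. Thus $z$ has a neighborhood in which stopped solutions are unique in law. The same holds at points of $D$, since $a$ is continuous and positive definite \cite[Theorem~7.2.1]{SV79}. Conditioning at successive exit times from these neighborhoods, as in \cite[Section~6.6]{SV79}, completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:2} and \ref{thm:3}}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
As noted in the proof of Lemma~\ref{lem:exist}, Proposition~\ref{prop:tight} applies to consistent chains. By Theorem~\ref{thm:1}, there is only one limit point. This proves the first assertion.

Let $n$ be large. If $l_n(\xi)\le h_n^{-1/2}$, then \eqref{eq:cons} gives $\|a_n(\xi)\|\ge c$, and otherwise it gives $|b_n(\xi)|\ge c$. The jumps have size at most $h_n$, so all mean holding times are at most $Ch_n$.

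Let $T_k$ be the $k$-th jump time, and let $S_k$ be the sum of the means of the first $k$ holding times. Given the sequence of visited states, $T_k-S_k$ is a sum of independent centered variables with total variance at most $Ch_nS_k$. By Kolmogorov's inequality, $\max\{|T_k-S_k|\mid S_k\le t\}\to0$ in probability for each $t$. The two versions of the chain thus differ by a time change that tends to the identity locally uniformly in probability. Hence they have the same limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
We omit $n$ and write $\rho=\rho(\xi)$ and $\eps=\eps(\xi)$. All error terms are uniform in $\xi$. By the definition of $\eps$,
\[
\cl D\cap B(\check\xi,\rho-\eps)\subset O_\xi\subset\cl D\cap B(\check\xi,\rho+\eps).
\]
For an interior cell, $O_\xi-\check\xi$ therefore differs from $B(0,\rho)$ by a set of measure $o(\rho^d)$. For a boundary cell, the same holds with the half ball in the definition of $\mathbf g(\xi)$, because $\bn$ is uniformly continuous. The average of $y\otimes y$ over the ball or the half ball is $\rho^2I_d/(d+2)$. We also have
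\[
\sum_\eta w_\eta z_\eta=\fint_{O_\xi}(y-\check\xi),\qquad Q(\xi)=\fint_{O_\xi}(y-\check\xi)\otimes(y-\check\xi)+O(\eps^2).
\]
Hence $\mathbf v(\xi)=o(\rho)$, $Q(\xi)=\rho^2(I_d+o(1))/(d+2)$, and $c(\xi,\eta)=o(1)$. In particular, the rates \eqref{eq:rate} are positive for large $n$, and the total rate is bounded.

The definition of $c(\xi,\eta)$ gives $\sum_\eta(1-c(\xi,\eta))w_\eta z_\eta=\mathbf g(\xi)$. For an interior cell, it follows that $b_n(\xi)=0$ and $a_n(\xi)=I_d+o(1)$. For a boundary cell, we have $|\bar\xi-\check\xi|<\delta(\xi)=o(\rho)$. With $l_n(\xi)=|\mathbf g(\xi)|/q(\xi)$, we then obtain
\[
b_n(\xi)=l_n(\xi)\bigl(\bn(\check\xi)+o(1)\bigr),\qquad a_n(\xi)=I_d+o(1).
\]
Thus the chains are consistent, and Theorem~\ref{thm:2} applies. By {\bf (H1)}, two nearby points of $\cl D$ are joined in $\cl D$ by a path of length at most a constant times their distance. Therefore interpolation does not change the limit.
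\end{proof}

\section{Proof of Theorem~\ref{thm:4}}

It suffices to treat $d=2$, since independent Brownian coordinates can be added. We write points as $z=x+iy$. All data are $2\pi$-periodic in $x$ and have the form
\[
a=\begin{pmatrix}1+\operatorname{Re}A&\frac12\operatorname{Im}A\\ \frac12\operatorname{Im}A&1\end{pmatrix},\qquad\gamma=(\beta(x),1),\qquad|A|\le\tfrac12,\quad|\beta|\le s.
\]
Here $A$ and $\beta$ are continuous, and $s\in(0,1/2)$ is a small absolute constant. If $v$ is holomorphic, then $a:\nabla^2v=Av''$.

Let $(X,Y,\ell)$ be any solution starting from $0$. Then $Y$ is a one-dimensional RBM. Let $\tau$ be its hitting time of $1$, and let $\ell^y$ be its occupation density at level $y\in(0,1)$. Define measures on the circle by
\[
\mu(\phi)=E\int_0^\tau\phi(X_t)\,d\ell_t,\qquad\mu_y(\phi)=\frac12E\int_0^\tau\phi(X_t)\,d\ell^y_t.
\]
Their masses are $1$ and $1-y$, and $EX_\tau=\mu(\beta)$. For smooth periodic $v$, It\^o's formula reads
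\begin{equation}\label{eq:ito2}
Ev(X_\tau,1)-v(0,0)=\mu\bigl((\beta v_x+v_y)(\cdot,0)\bigr)+\int_0^1\mu_y\bigl((a:\nabla^2v)(\cdot,y)\bigr)\,dy.
\end{equation}
By Tanaka's formula, this also holds when $v$ is the product of a smooth function of $x$ and a continuous, piecewise smooth function of $y$. In that case $v_{yy}$ contains point masses.

We now construct $A$. Put $\lambda_k=100^k$. A \emph{block} is a finite interval $I$ of positive integers, together with numbers $\alpha_k$, $k\in I$, such that
\[
0<\alpha_k\le s\,\omega(1/\lambda_k),\qquad\sum_{k\in I}\alpha_k^2=s^2.
\]
Since \eqref{eq:dini} fails, there are blocks with $\min I$ arbitrarily large. For $k\in I$, put $c_k=\sum_{l\in I}2^{-|k-l|}\alpha_l$. Then $\alpha_k\le c_k$, $c_l\le2^{|k-l|}c_k$, and $\sum_kc_k^2\le9s^2$. Fix $0\le\chi\in C_c^\infty((1,2))$ with integral $1$, and define
\[
W_I(z)=\sum_{k\in I}c_ke^{i\lambda_kz},\qquad\theta_I(y)=\sum_{k\in I}\alpha_k^2\lambda_k\chi(\lambda_ky).
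\]
On the strip $1\le\lambda_ky\le2$, where $k\in I$, we have $|W_I''|\le Cc_k\lambda_k^2$ and
\[
|W_I'|\ge c_k\lambda_k\Bigl(e^{-2}-\sum_{j\ge1}50^{-j}-\sum_{j\ge1}200^je^{-100^j}\Bigr)\ge\frac{c_k\lambda_k}{10}.
\]
Let $A_I=\theta_I/W_I'$ on these strips, and let $A_I=0$ elsewhere. Then $A_I$ is smooth, and $|A_I|+\lambda_k^{-1}|\nabla A_I|\le C\alpha_k$ on the $k$-th strip.

We will take $A=\sum_jA_{I_j}$ for a sequence of blocks with $\min I_{j+1}>2\max I_j$. Between two points at distance $r$, the part of $A$ on the $k$-th strip varies by at most $C\alpha_k\min\{1,\lambda_kr\}$. By concavity, this is at most $Cs\,\omega(r)$. The strips are disjoint. Hence, for small $s$, the matrix $a$ has all the regularity stated in Theorem~\ref{thm:4}, whichever blocks are chosen.

In the next two lemmas, we say that an estimate holds \emph{uniformly} if it holds for every choice of the later blocks, every continuous $\beta$ with $|\beta|\le s$, and every corresponding solution.

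\begin{lemma}\label{lem:block}
Let $s$ be sufficiently small. Suppose that $I_1,\ldots,I_{j-1}$ have been chosen, and let $\phi$ be a continuous complex function on the circle. If $\min I_j$ is sufficiently large, then $W=W_{I_j}$ satisfies, uniformly,
\begin{equation}\label{eq:block}
\mu(|\phi W|^2)\le C\mu(|\phi|^2)+1,\qquad\bigl|\mu\bigl(\phi\,[(\beta+i)W+s^2]\bigr)\bigr|\le1,
\end{equation}
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Write $I=I_j$, $\lambda=\lambda_{\min I}$, and $\lambda'=\lambda_{\max I}$. The earlier terms of $A$ are supported in $\{y\ge y_0\}$ for a fixed $y_0>0$, and we assume $2/\lambda\le y_0/2$. The later terms are supported in $\{y\le(\lambda')^{-2}\}$. The constants in $O(\cdot)$ may depend on $y_0$ and on the smooth function $f$ below, but on nothing else.

Let $f\ge0$ be smooth. For a complex measure $\nu$ on the circle and $n\in\lambda\mathbb Z$, put
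\[
\widehat\nu(n)=\Bigl(1-\frac{|n|}{2\lambda'}\Bigr)_+\nu(fe^{inx}),\qquad\|\nu\|^2=\sum_{n\in\lambda\mathbb Z}|\widehat\nu(n)|^2.
\]
Thus $\|\nu\|$ is the $L^2$-norm of a Fej\'er mean of the image of $f\nu$ under $x\mapsto\lambda x$. Since the Fej\'er kernel is nonnegative,
\begin{equation}\label{eq:fejer}
\|h\nu\|\le\|\nu\|\sup|h|\quad\text{if }\nu\ge0.
\end{equation}
The numbers $\lambda_k-\lambda_l$ with $k\ne l$ in $I$ are distinct and at most $\lambda'$ in absolute value. Expanding $|W|^2$ and using the Cauchy--Schwarz inequality, we get $\mu(f|W|^2)\le C\|\mu\|$. We claim that
\begin{equation}\label{eq:claim}
\|\mu\|\le C\mu(f)+O(1/\lambda).
\end{equation}
The first inequality in \eqref{eq:block} follows from this by approximating $|\phi|^2$ from above by $f$.

Let $n\in\lambda\mathbb Z$ with $0<n<2\lambda'$, and let $0\le\eta\le2/\lambda$. Define
\[
g_n(y)=|\widehat{A_I\mu_y}(n)|+|\widehat{\cl{A_I}\mu_y}(n)|,\qquad T_n(\eta)=n\int_0^1e^{-n|y-\eta|}g_n(y)\,dy.
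\]
We apply \eqref{eq:ito2} to $v=n^{-1}f(x)e^{inx-n|y-\eta|}$. Up to an error $O(e^{-n|y-\eta|})$, the function $a:\nabla^2v$ equals $-n^2Av$ for $y>\eta$ and $-n^2\cl Av$ for $y<\eta$. If $\eta>0$, it also has the point mass $-2fe^{inx}\delta_\eta$. The earlier and later blocks contribute $O(e^{-ny_0/2}+n(\lambda')^{-2})=O(1/n)$.

Up to $O(1/n)$, the boundary integrand is $(i\beta-1)fe^{inx}$ if $\eta=0$, and it is $(i\beta+1)e^{-n\eta}fe^{inx}$ if $\eta>0$. These two cases give
\begin{equation}\label{eq:modes}
\begin{aligned}
|\widehat\mu(n)|&\le|\widehat{\beta\mu}(n)|+T_n(0)+O(1/n),\\
|\widehat{\mu_\eta}(n)|&\le|\widehat\mu(n)|+|\widehat{\beta\mu}(n)|+T_n(\eta)+O(1/n).
\end{aligned}
\end{equation}
The coefficients of $\mu$ and $\mu_\eta$ with $n<0$ are obtained by conjugation. For $n=0$, the test function $f(x)(\eta-y)_+$ gives $\mu_\eta(f)=\mu(f)+O(1/\lambda)$.

For $0<r\le2/\lambda$, we have
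\begin{equation}\label{eq:T}
T_n(0)^2+\frac1r\int_0^rT_n(\eta)^2\,d\eta\le C\int_0^1g_n(y)^2\,\frac{dy}y.
\end{equation}
Indeed, for the averaged term, the part of $g_n$ on $(0,2r)$ is handled by Young's inequality for convolutions. On the remaining part, and also when $\eta=0$, we have $|y-\eta|\ge y/2$. There we use the Cauchy--Schwarz inequality and $\int_0^\infty n^2ye^{-ny}\,dy=1$.

Let $U^2=\sup_{r\le2/\lambda}r^{-1}\int_0^r\|\mu_y\|^2\,dy$, which is finite. By \eqref{eq:fejer},
\[
\sum_n\int_0^1g_n(y)^2\,\frac{dy}y\le C\sum_{k\in I}\alpha_k^2\lambda_k\int_0^{2/\lambda_k}\|\mu_y\|^2\,dy\le Cs^2U^2.
\]
We square \eqref{eq:modes}, sum over $n$, and average over $\eta\in(0,r)$. Using \eqref{eq:fejer} and \eqref{eq:T}, we obtain
\[
\|\mu\|\le C\mu(f)+Cs\|\mu\|+CsU+O(1/\lambda),\qquad U\le C\|\mu\|+CsU+O(1/\lambda).
\]
For small $s$, these inequalities imply \eqref{eq:claim}.

For the second inequality in \eqref{eq:block}, define
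\[
V(x,y)=\sum_{k\in I}\frac{c_ke^{i\lambda_kz}}{i\lambda_k}-\int_y^\infty(\eta-y)\theta_I(\eta)\,d\eta.
\]
Then $a:\nabla^2V=AW'-\theta_I=(A-A_I)W'$, and $\beta V_x+V_y=(\beta+i)W+s^2$ on the boundary. Moreover,
\[
\sup|V|+\int_0^1\sup_x\bigl(|\nabla V|+|(A-A_I)W'|\bigr)\,dy=O(1/\lambda).
\]
Applying \eqref{eq:ito2} to $fV$, we get $\mu(f[(\beta+i)W+s^2])=O(1/\lambda)$ for every smooth complex $f$. By the first inequality in \eqref{eq:block}, we may assume that $\mu(|W|)\le C$. It remains to approximate $\phi$ uniformly by $f$.
\end{proof}

From now on $s$ is fixed, and $\|\cdot\|_2$ denotes the norm of $L^2(\mu)$. The next lemma provides the estimator mentioned in the introduction.

\begin{lemma}\label{lem:est}
There is a constant $K\ge1$ with the following property. Suppose that finitely many blocks have been chosen. Let $\eps>0$, and let $\beta^-\le\beta^+$ be continuous functions on the circle with values in $[-s,s]$. Then there exist finitely many further blocks and a continuous function $\hat\beta$ with $\beta^-\le\hat\beta\le\beta^+$ such that, uniformly and for both signs,
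\[
\|\hat\beta-\beta^\pm\|_2\le K\|\beta-\beta^\pm\|_2+\eps.
\]
\end{lemma}

\begin{proof}
We choose $J$ new blocks one after another and denote their functions by $W_1,\ldots,W_J$. Put
\[
D_j^\pm=W_j+\frac{s^2}{\beta^\pm+i},\qquad S_j^\pm=D_1^\pm+\cdots+D_j^\pm,\qquad\phi_j^\pm=\frac{\cl{S_{j-1}^\pm}}{\beta^\pm+i}.
\]
We choose the $j$-th block so that \eqref{eq:block} holds for $\phi=1$, $\phi_j^+$, and $\phi_j^-$. These functions do not depend on $\beta$.

Fix a sign, drop it from $D_j$, $S_j$, and $\phi_j$, and put $e=\|\beta-\beta^\pm\|_2\le1$. We have
\[
\cl{S_{j-1}}\,D_j=\phi_j[(\beta+i)W_j+s^2]-(\beta-\beta^\pm)\phi_jW_j.
\]
By \eqref{eq:block}, it follows that $\|S_j\|_2^2\le\|S_{j-1}\|_2^2+Ce\|S_{j-1}\|_2+C$. Thus $M=\max_{j\le J}\|S_j\|_2$ satisfies $M^2\le CJ(eM+1)$, and so
\begin{equation}\label{eq:lln}
\Bigl\|\frac{W_1+\cdots+W_J}J+\frac{s^2}{\beta^\pm+i}\Bigr\|_2\le C(e+J^{-1/2}).
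\end{equation}

The map $t\mapsto-s^2/(t+i)$ is bi-Lipschitz on $[-s,s]$. Extend its inverse to a Lipschitz function $\Psi\colon\mathbb C\to\R$. Let $\hat\beta$ be $\Psi((W_1+\cdots+W_J)/J)$, truncated to $[\beta^-,\beta^+]$. The truncation does not increase the distance to $\beta^+$ or to $\beta^-$. The lemma now follows from \eqref{eq:lln} if $J$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
Let $\beta_0^\pm=\pm s$ and $\vartheta=1/(2K)$. Given $\beta_{n-1}^\pm$, apply Lemma~\ref{lem:est} with $\eps=4^{-n}s$ to obtain further blocks and a function $\hat\beta_n$. Put
\[
\beta_n^\pm=(1-\vartheta)\beta_{n-1}^\pm+\vartheta\hat\beta_n.
\]
This procedure defines all the blocks, and hence $a$. The intervals $[\beta_n^-(x),\beta_n^+(x)]$ are nested and have length $2s(1-\vartheta)^n$. Therefore $\beta_n^+$ and $\beta_n^-$ converge uniformly to the same continuous function $\beta_\infty$. We take $\gamma=(\beta_\infty,1)$.

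Fix $N$ and a sign. Consider the solution given by Lemma~\ref{lem:exist} for the matrix $a$ and the field $(\beta_N^\pm,1)$. Put $e_n=\|\beta_N^\pm-\beta_n^\pm\|_2$ for $n\le N$. By Lemma~\ref{lem:est},
\[
e_{n-1}\le e_n+\vartheta\|\hat\beta_n-\beta_{n-1}^\pm\|_2\le e_n+\tfrac12e_{n-1}+\tfrac12\,4^{-n}s.
\]
Since $e_N=0$, we get $e_0\le\sum_{n\ge1}2^{n-1}4^{-n}s=s/2$. Consequently,
\[
\pm E\int_0^\tau\beta_N^\pm(X_t)\,d\ell_t\ge s/2.
\]

By Proposition~\ref{prop:tight}, these solutions converge along a subsequence to a solution for $(a,\gamma)$ as $N\to\infty$. The law of $(Y,\ell)$ does not depend on $N$, the functional $\tau$ is almost surely continuous under this law, and the integral above is bounded by $\ell_\tau$. Hence the limit satisfies $\pm EX_\tau=\pm\mu(\beta_\infty)\ge s/2$. The two signs therefore give solutions with different laws.

Finally, each approximating solution is a limit of chains that are consistent for $(\beta_N^\pm,1)$. Since $\beta_N^\pm\to\beta_\infty$ uniformly, a suitable diagonal sequence is consistent for $\gamma$ and converges to the solution just constructed.
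\end{proof}

\section{Concluding remarks}

We close with some questions that our results do not answer.

\begin{itemize}
\item The normal vector of a general Lipschitz domain is discontinuous, so Theorem~\ref{thm:2} does not apply to the RBM on such a domain. It would be interesting to find a consistency condition for non-reversible chains that is sufficient there.
\item Our proof of convergence uses compactness and gives no rate. A version of Lemma~\ref{lem:apriori} for the chains themselves might lead to a rate in terms of $\omega$ and the modulus of continuity of $\gamma$.
\item The first and third problems in \cite[Section~6]{HMM} concern the smallest admissible range $\rho$ and the convergence of spectra. Theorem~\ref{thm:2} imposes no relation between the range and the size of the cells, but our verification of \eqref{eq:cons} for the rates \eqref{eq:rate} still uses $\eps/\rho\to0$. We have not considered spectra.
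\end{itemize}

\appendix
\section{}

We use three known results. They concern nondivergence operators without lower order terms, and continuous martingales whose covariance rates are bounded and uniformly positive definite. Their constants are invariant under scaling and do not depend on the smoothness of the coefficients.
\begin{itemize}
\item \emph{Support theorem} \cite[Section~I.8]{Ba98}. During a unit time, such a martingale stays within $\eps$ of a given Lipschitz path with the same starting point with probability at least $c$. Here $c>0$ depends only on $\eps$, the Lipschitz constant of the path, the dimension, and the ellipticity bounds.
\item \emph{Krylov--Safonov estimate} \cite[Section~V.7]{Ba98}. A diffusion starting in $B(z,r)$ hits a compact set $A\subset B(z,r)$ before leaving $B(z,2r)$ with a probability that is bounded below in terms of $m(A)/r^d$.
\item \emph{Boundary Harnack principle} \cite{Bau,DS}. Let $z$ be a boundary point of a Lipschitz domain. Consider two positive solutions in the part of the domain within $B(z,r)$ that vanish continuously on the boundary of the domain. Then their ratio on $B(z,cr)$ is comparable to its value at any one point of the domain in $B(z,cr)$.
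\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:pot}]
(1): Continue $Y$ after $\zeta$ as a Brownian motion. From $x\in Q_I$, take a path that runs within $Q_I$ to the vertical line through the center of $I$, and then runs down this line to depth $2^{-k}$ below $\Gamma$. The support theorem for this path gives the first bound. In the same way, $P_x(\zeta\le r^2)\ge c$ whenever $H(x)\le r$. The second bound follows from the strong Markov property, applied each time that $Y$ has spent a further time $r^2$ in $\{H\le r\}$.

(2): Let $r=2^{-k}$, and let $z\in\Gamma$ correspond to the center of $I$. Consider the three functions
\[
P_x(Y_\zeta\in\Gamma,\ Y'_\zeta\in I),\qquad P_x(Y_\zeta\in\Gamma,\ Y'_\zeta\in3I),\qquad r^{-2}E_x\int_0^\zeta\bone_{Q_I}(Y_t)\,dt.
\]
By (1), they are at most $C$. For a suitable $C_1$, they are $\tL$-harmonic in $\Omega\setminus\cl{B(z,C_1r)}$ and vanish continuously on $\partial\Omega\setminus\cl{B(z,C_1r)}$. By the support theorem, they are bounded below at those points of $B(z,4C_1r)$ where $H$ is comparable to $r$.

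If $k$ is large, the boundary Harnack principle shows that the three functions are comparable on $\Omega\cap\partial B(z,2C_1r)$. By the maximum principle, they are comparable at $0$. If $k$ is bounded, all three values at $0$ are comparable to $1$. By symmetry, the first two values at $0$ are $\fm(I)/2$ and $\fm(3I)/2$. This proves (2), and it also shows that $\cG\bone_{Q_I}\ge c\,4^{-k}\fm(I)$.

(3): The density of $\cG$ is a nonnegative supersolution of the adjoint equation. By \eqref{eq:ta}, after rescaling a ball $4B_i$ to unit size, this is an equation in divergence form with bounded coefficients. The weak Harnack inequality \cite[Theorem~8.18]{GT} bounds the infimum of the density on $Q_I$ from below by a constant times its average. (Near the pole, apply it to smooth approximations of the point source.) The last inequality in the proof of (2) now gives the claim.
\end{proof}

\end{document}
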